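\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rb}{\overline{\R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Existence of dispersion management solitons]{Sharp conditions for the existence of dispersion management solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions on the averaging measure for the variational problem of dispersion management, at zero average dispersion, to be well posed and to have precompact maximizing sequences. We also find the weakest size condition that guarantees a maximizer. It admits every square integrable density and many singular measures. Smooth dispersion profiles lie on the borderline: the sinusoidal profile carries solitons, while arbitrarily small analytic perturbations of it carry none. Compactness is obtained from Bourgain's sum-product estimate instead of bilinear Strichartz estimates.
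\end{abstract}

\maketitle

\section{Introduction}
\subsection{The variational problems}
Let $T_t=e^{it\partial_x^2}$, let $2<p<6$, and let $\mu\neq0$ be a positive Borel measure on $\R$. We study the problem
\begin{equation}\label{eq:P}
 P(\mu):=\sup_{\|f\|=1}N_\mu(f),\qquad
 N_\mu(f):=\int_\R\int_\R|T_tf(x)|^p\,dx\,\mu(dt),
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\R)$. By homogeneity, the value of the constraint is irrelevant. We also consider the lattice version $P^\dd(\mu)$, in which $L^2(\R)$ is replaced by $l^2(\Z)$ and $T_t$ by $e^{it\Delta}$, with $\Delta$ the discrete Laplacian. The case of interest in optics is $p=4$. A maximizer of \eqref{eq:P} is then a weak solution, with $\omega=P(\mu)$, of the dispersion management equation
\begin{equation}\label{eq:GT}
 \omega f=Q_\mu(f):=\int_\R T_{-t}\big(|T_tf|^2\,T_tf\big)\,\mu(dt).
\end{equation}
The functional $N_\mu$ is invariant under the shifts and boosts $G_{y,v}f(x)=e^{ivx}f(x-y)$, so maximizing sequences can at best be precompact modulo these.

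For $p=4$, Kunze \cite{Kunze} found a maximizer when $\mu$ is Lebesgue measure on $[0,1]$. Hundertmark and Lee \cite[Theorem 1.1]{HL} showed that $P(\mu)$ is finite if $\mu$ has a density $\psi\in L^2(\R)$, and that it is attained if moreover $\psi\in L^4(\R)\cap L^4(\R,t^2dt)$. Choi, Hundertmark, and Lee \cite[Theorem 1.4]{CHL} treated a large class of non-linearities, see also \cite{HLRZ}. For the power $p$ they need a compactly supported density in $L^{4/(6-p)+\delta}$ with $\delta>0$. To our knowledge these are the best existence results so far. On the lattice, maximizers were obtained in \cite{St} for Lebesgue measure on $[0,1]$ and in \cite{HL,CHLd} for finite measures with bounded support.

The present paper goes beyond these works in three respects.
\begin{enumerate}
\item[1)] Our conditions on $\mu$ are necessary as well as sufficient.
\item[2)] The measure may be singular. The bilinear Strichartz estimates behind \cite{HL,CHL} refer to Lebesgue measure in $t$ and do not apply to such $\mu$. We replace them by an argument based on the sum-product phenomenon.
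\item[3)] We show that finiteness of $P(\mu)$ does not imply existence. In fact \eqref{eq:GT} may have no non-zero solution at all, even for real analytic dispersion profiles.
\end{enumerate}

Put $\alpha=(p-2)/4$, so that $\alpha=1/2$ for $p=4$. With $I$ running over bounded intervals of positive length, let
\[
 [\mu]:=\sup_I\frac{\mu(I)}{|I|^\alpha}.
\]
The relevant size condition is the vanishing version of $[\mu]<\infty$,
\begin{equation}\label{eq:V}
 \lim_{r\to0}\,\sup_{|I|\le r}\frac{\mu(I)}{|I|^\alpha}=0
 \quad\text{and}\quad
 \lim_{R\to\infty}\big[\mu|_{\{|t|>R\}}\big]=0 .
\end{equation}
Finally, regard $\Rb=\R\cup\{\infty\}$ as a circle and define
\[
 P_\tau(\mu):=\inf_{U}P(\mu|_U),\qquad P_*(\mu):=\sup_{\tau\in\Rb}P_\tau(\mu),
\]
where $U$ runs over the neighborhoods of $\tau$ in $\Rb$. Clearly $P_*(\mu)\le P(\mu)$.

\begin{thm}[Existence, continuous case]\label{thm:main}
Let $2<p<6$ and $\mu\ne0$.
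\begin{enumerate}
\item[(i)] One has $C^{-1}[\mu]\le P(\mu)\le C[\mu]$, with $C$ depending only on $p$.
\item[(ii)] Let $[\mu]<\infty$. Every maximizing sequence is precompact modulo shifts and boosts if and only if $P(\mu)>P_*(\mu)$. In this case a maximizer exists.
\item[(iii)] Condition \eqref{eq:V} holds if and only if $P_*(\mu)=0$, and it implies $[\mu]<\infty$. In particular, \eqref{eq:V} guarantees a maximizer.
\item[(iv)] If $[\mu]<\infty$ and \eqref{eq:V} fails, then there is a measure $0\neq\nu\le\mu$ for which $P(\nu)$ is not attained.
\end{enumerate}
\end{thm}

On the lattice the role of $[\mu]$ is taken by $[\mu]_\dd:=\sup_I\mu(I)(1+|I|)^{-(p-2)/6}$.

\begin{thm}[Existence, discrete case]\label{thm:discrete}
One has $C^{-1}[\mu]_\dd\le P^\dd(\mu)\le C[\mu]_\dd$. Let $0<[\mu]_\dd<\infty$. If $[\mu|_{\{|t|>R\}}]_\dd\to0$ as $R\to\infty$, for instance if $\mu$ is finite, then every maximizing sequence is precompact modulo shifts and a maximizer exists. Otherwise $P^\dd(\nu)$ is not attained for some $0\ne\nu\le\mu$.
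\end{thm}

Solutions of \eqref{eq:GT} are regular whenever the problem is well posed.

\begin{thm}[Decay]\label{thm:decay}
Let $p=4$ and $[\mu]<\infty$. Every solution $f\in L^2(\R)$ of \eqref{eq:GT} is a Schwartz function, and $|f(x)|+|\widehat f(x)|\le Ce^{-c|x|}$ for some $c,C>0$.
\end{thm}

\begin{remarks}
(i) By H\"older's inequality, \eqref{eq:V} holds for every density in $L^{4/(6-p)}(\R)$. For $p=4$, therefore, $\psi\in L^2(\R)$ alone gives a maximizer. Condition \eqref{eq:V} also holds for every finite measure with $\mu(I)\le C|I|^\beta$ for some $\beta>\alpha$. For $p=4$ this includes the middle-thirds Cantor measure.

(ii) By parts (iii) and (iv), condition \eqref{eq:V} holds exactly when $P(\nu)$ is finite and attained for all $0\ne\nu\le\mu$. So no weaker bound on the size of $\mu$ can ensure existence. If $P(\mu)=P_*(\mu)$, Theorem \ref{thm:main} does not decide whether $\mu$ itself has a maximizer. Both possibilities occur, see Theorem \ref{thm:sine}.

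(iii) The upper bound in Theorem \ref{thm:main}(i) is essentially due to Lee, Lee, and Roncal \cite[Theorems 1.3 and 1.4]{LLR}. We include a proof since we need a refinement of it. Thresholds such as $P>P_*$ are familiar from critical elliptic problems \cite{BN,Lions} and from Fourier restriction \cite{FLS}.

(iv) Exponential decay was proved in \cite{EHL} for Lebesgue measure on $[0,1]$, and in \cite{GH} for piecewise $W^{1,1}$ dispersion profiles that stay away from zero. Our proof is different. It adapts the parameter trick known from parabolic equations \cite{An}.
\end{remarks}

The next subsection states our results on concrete dispersion profiles. Theorems \ref{thm:main} and \ref{thm:discrete} are proved in Section \ref{sec:existence} and the remaining theorems in Section \ref{sec:profiles}. The appendices contain the convergence lemmas, the space-time estimates, and the symmetries that we use.

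\subsection{The connection with non-linear optics}
Let $p=4$. Consider a fiber whose dispersion at position $s$ is $\veps^{-1}d_0(s/\veps)$, where the profile $d_0$ is $2\pi$-periodic with mean zero. Let $D$ be a primitive of $d_0$, and let $\mu$ be the image under $D$ of normalized Lebesgue measure on a period. Averaging the cubic Schr\"odinger equation for small $\veps$ gives the Gabitov--Turitsyn equation $i\partial_sv=-Q_\mu(v)$, see \cite{GT} and \cite[Section 1.2]{HL}. Its standing waves $e^{i\omega s}f$, that is, the solutions of \eqref{eq:GT}, are the dispersion management solitons.

A Lipschitz profile has a zero $s_0$, and $|D(s)-D(s_0)|\le C|s-s_0|^2$. Hence \eqref{eq:V} fails, and none of the earlier existence theorems applies to any Lipschitz profile. The model for the singularity of $\mu$ is
\[
 \mu_0(dt):=t_+^{-1/2}\,dt,\qquad \Lambda:=P(\mu_0)\in(0,\infty),
\]
where $t_+^{-1/2}=0$ for $t\le0$.

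\begin{thm}[Smooth profiles]\label{thm:smooth}
Let $d_0\in C^\infty$. Then $P(\mu)<\infty$ if and only if all zeros of $d_0$ are simple. Assume this, and assume that $D$ takes distinct values at the zeros in one period. Let $s_0$ be a zero at which $|d_0'|$ is smallest, and put
\[
 c=\frac1{\pi\sqrt{2|d_0'(s_0)|}},\qquad
 m=\lim_{\eta\to0}\Big(\int_{|t-D(s_0)|>\eta}\frac{\mu(dt)}{|t-D(s_0)|}-\frac{2c}{\sqrt\eta}\Big)\in(-\infty,\infty].
\]
Then $P_*(\mu)=c\Lambda$. If $m>0$, then $P(\mu)>P_*(\mu)$ and a maximizer exists. One has $m=\infty$ unless $s_0$ is a global extremum of $D$.
\end{thm}

The profile $d_0(s)=\sin s$ gives the arcsine law, which a symmetry of the Schr\"odinger equation maps to a multiple of $\mu_0$. It is therefore a natural point of comparison.

\begin{thm}[Comparison with the sinusoidal profile]\label{thm:sine}
Let $\mu\neq0$ be carried by $(a,b)$, with density $w(t)/\sqrt{(t-a)(b-t)}$ and $w\ge0$ continuous on $[a,b]$. Put $w_*=\max(w(a),w(b))$. Then $P_*(\mu)=\Lambda w_*/\sqrt{b-a}$.
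\begin{enumerate}
\item[(i)] If $w$ is constant, a maximizer exists, although $P(\mu)=P_*(\mu)$.
\item[(ii)] If $w\ge w_*$ and $w$ is not constant, then $P(\mu)>P_*(\mu)$ and a maximizer exists.
\item[(iii)] If $w\le w_*$ and $w$ is not constant, there is no maximizer.
\item[(iv)] If $w$ is monotone and not constant, then \eqref{eq:GT} has no non-zero solution in $L^2(\R)$, for any $\omega$.
\end{enumerate}
\end{thm}

The number $m$ plays the role of the mass in Schoen's work on the Yamabe problem \cite{Schoen}, and part (iv) is an obstruction of Kazdan--Warner type \cite{KW}.

\begin{remarks}
(i) The sawtooth $d_0(s)=s$ on $(-\pi,\pi)$ gives $w(t)=\sqrt{b-t}/(\pi\sqrt2)$. It carries no solitons.

(ii) If $D=q(x)$ with $x=-\cos s$ and $q'>0$ on $[-1,1]$, a change of variables gives
\[
 \pi^2w(q(x))^2=\frac{(q(x)-q(-1))\,(q(1)-q(x))}{(1-x^2)\,q'(x)^2}.
\]
For $d_0=\sin s+\veps\sin2s$ one has $q=x-\veps x^2$. With $y=1-2\veps x$ this yields
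\[
 \pi^2w^2=\frac14+\frac1{2y}+\frac{1-4\veps^2}{4y^2}.
\]
So solitons exist for $\veps=0$, and there are none for $0<|\veps|<1/2$.

(iii) For $d_0=\sin s+\veps\sin3s$ one has $q=(1-\veps)x+\frac43\veps x^3$ and
\[
 \pi^2(w^2-w_*^2)=\frac{16\veps(1-x^2)(3+\veps+8\veps x^2)}{9(1+3\veps)\,q'(x)^2}.
\]
So maximizers exist for $0\le\veps<1$ and do not exist for $-1/3<\veps<0$.
\end{remarks}

\section{The existence proof}\label{sec:existence}

Write $h_f(t):=\|T_tf\|_p^p$, so that $N_\mu(f)=\int h_f\,d\mu$. This function is lower semicontinuous, and strictly positive if $f\ne0$. The constant $P(\mu)$ is monotone, subadditive, and homogeneous in $\mu$. A measure with $[\mu]<\infty$ is locally finite and has no atoms. We write $p'=p/(p-1)$, and $\lesssim$ denotes an inequality up to a constant factor.

Call a bounded sequence $(f_n)\subset L^2(\R)$ \emph{vanishing} if $G_{y_n,v_n}f_n\wto0$ for every choice of $y_n$ and $v_n$. By Lemma \ref{lem:strong}, vanishing is the only obstruction to compactness. We will show that a normalized vanishing sequence cannot do better than $P_*(\mu)$.

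For a finite measure $\nu$ put $\widehat\nu(\xi)=\int e^{-i\xi\theta}\nu(d\theta)$. We use the following qualitative form of Bourgain's theorem on multiplicative convolutions \cite{Bo}. It follows from the version stated in \cite[Theorem 1.1]{OSS}, applied with exponent $\alpha/2$ after rescaling.

\begin{thm}[Bourgain]\label{thm:Bourgain}
Let $\gamma$ be a compactly supported measure with $[\gamma]<\infty$, and let $\gamma_k$ be the image of $\gamma^{\otimes k}$ under $(\theta_1,\dots,\theta_k)\mapsto\theta_1\cdots\theta_k$. Then there is a $k$ such that $\widehat{\gamma_k}(\xi)\to0$ as $|\xi|\to\infty$.
\end{thm}

Our key lemma says that a thinly spread function cannot refocus on a set of times of positive measure.

\begin{lem}\label{lem:key}
Let $\sigma$ be compactly supported with $[\sigma]<\infty$. Suppose that $\|\phi_n\|_1\le1$, $\|\phi_n\|_\infty\le1$, and $\sup_{j\in\Z}\int_j^{j+1}|\phi_n|\,dx\to0$. Then $\|T_t\phi_n\|_4\to0$ in $\sigma$-measure.
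\end{lem}

\begin{proof}
Since $\sigma$ has no atoms, we may assume that its support avoids $0$. We show that then $\int\|T_t\phi_n\|_4^4\,\sigma(dt)\to0$. Put
\begin{align*}
 \rho_n(a)&=\int|\phi_n(x)\phi_n(x+a)|\,dx,\\
 M_n(a,b)&=\int|\phi_n(x)\phi_n(x+a)\phi_n(x+b)\phi_n(x+a+b)|\,dx,
\end{align*}
and let $\widehat{\rho_n}$ be the transform of the measure $\rho_n(a)\,da$. As $\rho_n$ is an autocorrelation, it is even and continuous, and
\begin{equation}\label{eq:rho}
 0\le\rho_n\le1,\qquad\int\rho_n\le1,\qquad0\le\widehat{\rho_n}\le1,\qquad\int\widehat{\rho_n}\le2\pi.
\end{equation}
The last hypothesis on $\phi_n$ gives
\begin{equation}\label{eq:spread}
 \int_{|a|\le R}\rho_n(a)\,da\to0\quad\text{for every }R.
\end{equation}

\emph{Step 1.} Let $\nu$ be the image of $(4\pi|t|)^{-1}\sigma(dt)$ under $t\mapsto-1/(2t)$. It has compact support and $[\nu]<\infty$. By \eqref{eq:L4},
\[
 \int\|T_t\phi_n\|_4^4\,\sigma(dt)\le\iint M_n(a,b)\,|\widehat\nu(ab)|\,da\,db.
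\]
The function $M_n$ is symmetric, $M_n\le1$, and $\int M_n(a,b)\,db=\rho_n(a)^2$. Hence, for $\eta>0$, the integral of $M_n$ over the set where $\rho_n(a)\le\eta$ or $\rho_n(b)\le\eta$ is at most $2\eta$. Off this set, $M_n\le\eta^{-2}\rho_n(a)\rho_n(b)$. By the Cauchy--Schwarz inequality,
\[
 \iint M_n(a,b)\,|\widehat\nu(ab)|\,da\,db\le2\eta\,\nu(\R)+\eta^{-2}J_n^{1/2},
\]
where $J_n:=\iint\rho_n(a)\rho_n(b)|\widehat\nu(ab)|^2\,da\,db$. It suffices to prove $J_n\to0$.

\emph{Step 2.} Let $\kappa$ be the image of $\nu\otimes\nu$ under $(\theta_1,\theta_2)\mapsto|\theta_1-\theta_2|$. Then $[\kappa]<\infty$ and
\[
 J_n=\iint\rho_n(a)\,\widehat{\rho_n}(\theta a)\,da\,\kappa(d\theta).
\]
Fix $\veps>0$, let $\kappa_\veps=\kappa|_{[\veps,\infty)}$, and define a bounded operator on $L^2(\R)$ by
\[
 Ag(a)=\int\theta^{-1}g(a/\theta)\,\kappa_\veps(d\theta).
\]
By \eqref{eq:rho},
\[
 J_n\le\kappa([0,\veps))+\la\widehat{\rho_n},A\rho_n\ra\le\kappa([0,\veps))+\sqrt{2\pi}\,\|A\rho_n\|.
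\]
Since $\kappa$ has no atom at $0$, it suffices to prove $\|A\rho_n\|\to0$ for each $\veps$.

\emph{Step 3.} We have $A^*Ag(a)=\int g(\theta a)\,\gamma(d\theta)$, where $\gamma$ is the image of the measure $\theta_1^{-1}\kappa_\veps(d\theta_1)\kappa_\veps(d\theta_2)$ under $(\theta_1,\theta_2)\mapsto\theta_2/\theta_1$. The measure $\gamma$ has compact support in $(0,\infty)$ and $[\gamma]<\infty$. Take $k$ from Theorem \ref{thm:Bourgain}. As $\|\rho_n\|\le1$, the spectral theorem and Jensen's inequality give
\begin{align*}
 \|A\rho_n\|^{2k}\le\la\rho_n,(A^*A)^k\rho_n\ra
 &=\iint\rho_n(a)\rho_n(\theta a)\,\gamma_k(d\theta)\,da\\
 &=\frac1{2\pi}\iint\rho_n(a)\,\widehat{\rho_n}(\xi)\,\widehat{\gamma_k}(-a\xi)\,d\xi\,da.
\end{align*}
Split the last integral into the region $|\xi|\le1/R$, the region $|a|\le R^2$, and the rest, where $|a\xi|\ge R$. By \eqref{eq:rho},
\[
 \|A\rho_n\|^{2k}\lesssim\frac1R+\int_{|a|\le R^2}\rho_n(a)\,da+\sup_{|z|\ge R}|\widehat{\gamma_k}(z)|.
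\]
Let $n\to\infty$, using \eqref{eq:spread}, and then let $R\to\infty$.
\end{proof}

\begin{prop}\label{prop:measure}
Let $[\mu]<\infty$ and let $(f_n)$ be vanishing, with $\|f_n\|\le1$. Then $h_{f_n}\to0$ in $\mu$-measure on every bounded interval.
\end{prop}

\begin{proof}
Let $\sigma$ be the restriction of $\mu$ to a bounded interval. It suffices to prove the claim along a subsequence of any given subsequence. By Lemma \ref{lem:RAGE}(ii) we may thus assume that
\begin{equation}\label{eq:thin}
 \sup_{j\in\Z}\|\id_{[j,j+1)}T_sf_n\|\to0\quad\text{for $\sigma$-almost every }s.
\end{equation}
Fix $0<\eta<1$ and put
\[
 S_n(t)=\{x:|T_tf_n(x)|>\eta\},\qquad
 \phi_n(t)=\eta^2\,\frac{T_tf_n}{|T_tf_n|}\,\id_{S_n(t)}.
\]
Then $|\phi_n(t)|\le\min(1,|T_tf_n|^2)$, so $\|\phi_n(t)\|_r\le1$ for all $1\le r\le\infty$. By \eqref{eq:thin}, the sequence $(\phi_n(s))_n$ satisfies the hypotheses of Lemma \ref{lem:key} for $\sigma$-almost every $s$. Since $\la T_tf_n,\phi_n(t)\ra\ge\eta^3|S_n(t)|$, we have
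\begin{align*}
 \Big(\eta^3\int|S_n(t)|\,\sigma(dt)\Big)^2
 &\le\Big\|\int T_{-t}\phi_n(t)\,\sigma(dt)\Big\|^2\\
 &\le\iint\min\big(1,\|T_{t-s}\phi_n(s)\|_4\big)\,\sigma(dt)\,\sigma(ds).
\end{align*}
The right side tends to zero, by Lemma \ref{lem:key} for the translates of $\sigma$ and dominated convergence. Hence $|S_n(t)|\to0$ in $\sigma$-measure.

Because $\frac12-\frac1p=\frac{2\alpha}p<\alpha$, we can choose $q\in(p,6)$ with $\frac12-\frac1q<\alpha$. For a normalized Schwartz function $f$, apply \eqref{eq:TT1} with exponent $q$ to the measure $\|T_tf\|_q^{1-q}\sigma(dt)$. This gives
\[
 \Big(\int\|T_tf\|_q\,\sigma(dt)\Big)^2\lesssim\iint|t-s|^{-(\frac12-\frac1q)}\,\sigma(dt)\,\sigma(ds)<\infty.
\]
By Fatou's lemma the bound extends to all $\|f\|\le1$. Now H\"older's inequality yields
\[
 h_{f_n}(t)\le\eta^{p-2}+\|T_tf_n\|_q^p\,|S_n(t)|^{1-p/q}.
\]
The last term tends to zero in $\sigma$-measure, and $\eta$ is arbitrary.
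\end{proof}

\begin{prop}\label{prop:vanishing}
Under the assumptions of Proposition \ref{prop:measure},
\[
 \limsup_{n\to\infty}N_\mu(f_n)\le P_*(\mu).
\]
\end{prop}

\begin{proof}
Write $h_n=h_{f_n}$ and let $N$ be the upper limit, which is finite by Lemma \ref{lem:bound}. Passing to a subsequence, we may assume that $N_\mu(f_n)\to N$ and that the measures $h_n\mu$ converge weakly to a measure $\kappa$ on the circle $\Rb$.

Let $\veps>0$. By compactness, $P(\mu|_U)\le P_*(\mu)+\veps$ for all sufficiently short arcs $U$. Cut $\Rb$ into such arcs at finitely many real points that are not atoms of $\kappa$. Remove small bounded open neighborhoods of the cut points, whose closures have total $\kappa$-measure less than $\veps$. This leaves disjoint closed arcs $K_j$, and
\[
 N_n':=\sum_jN_{\mu|_{K_j}}(f_n)\quad\text{satisfies}\quad\liminf_{n\to\infty} N_n'\ge N-\veps.
\]

Let $j\ne k$. One of the two arcs, say $K_j$, is a compact subset of $\R$, and $|t-s|\gtrsim1+|s|$ for $t\in K_j$ and real $s\in K_k$. So the cross term of Lemma \ref{lem:TT} obeys
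\[
 B(\mu|_{K_j},\mu|_{K_k})\lesssim\int_{K_j}h_n^{1/p'}d\mu\;\int(1+|s|)^{-2\alpha/p}h_n(s)^{1/p'}\mu(ds).
\]
The second factor is bounded, by H\"older's inequality and \eqref{eq:tail}. The first tends to zero, because $h_n^{1/p'}$ is bounded in $L^{p'}(\mu)$ and tends to zero in measure on $K_j$. Since $2/p'>1$, inequality \eqref{eq:TT2} gives
\[
 (N_n')^2\le(P_*(\mu)+\veps)^{2/p}(N_n')^{2/p'}+o(1).
\]
Thus $\limsup N_n'\le P_*(\mu)+\veps$, and $N\le P_*(\mu)+2\veps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is contained in Lemma \ref{lem:bound}.

(ii) If $P(\mu)>P_*(\mu)$, then by Proposition \ref{prop:vanishing} no subsequence of a maximizing sequence is vanishing. Lemma \ref{lem:strong} gives precompactness and a maximizer.

If $P(\mu)=P_*(\mu)$, there are arcs $U_n$ with lengths tending to zero and normalized $f_n$ such that $N_{\mu|_{U_n}}(f_n)\to P(\mu)$. This is a maximizing sequence. If a subsequence converged to some $f$ after shifts and boosts, then $\int_{U_n}h_f\,d\mu\to P(\mu)>0$ along it. This is impossible, since $h_f\mu$ is a finite measure on $\Rb$ without atoms.

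(iii) By (i), $P_\tau(\mu)=0$ if and only if $[\mu|_U]\to0$ as $U$ shrinks to $\tau$. Hence \eqref{eq:V} implies $P_*(\mu)=0$. Conversely, let $P_*(\mu)=0$. The case $\tau=\infty$ is the second half of \eqref{eq:V}. For each $\veps>0$, finitely many open arcs $U$ with $[\mu|_U]<\veps$ cover $\Rb$, and every sufficiently short interval lies in one of them. This gives the first half of \eqref{eq:V}, and also $[\mu]<\infty$.

(iv) By (iii) there is a $\tau$ with $P_\tau(\mu)=2c>0$. By monotone convergence, every open neighborhood $U$ of $\tau$ contains a compact set $K\subset\R\setminus\{\tau\}$ with $P(\mu|_K)\ge c$. With $\ell$ and $C_0$ as in \eqref{eq:disp}, put
\[
 \mathcal I(K,K')=\int_K\int_{K'}\ell(t-s)^{-2}\,\mu(ds)\,\mu(dt).
\]
For fixed $K$ as above, \eqref{eq:tail} shows that $\mathcal I(K,U)\to0$ as $U$ shrinks to $\tau$. So we can inductively choose disjoint compact sets $K_1,K_2,\dots$ with
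\[
 P(\mu|_{K_j})\ge c,\qquad C_0\,\mathcal I(K_j,K_k)^{1/p}\le2^{-j-k-1}c^{2/p}\quad(j\ne k).
\]
Let $\sigma_j$ be the multiple of $\mu|_{K_j}$ with $P(\sigma_j)^{2/p}=(1-2^{-j})c^{2/p}$, and let $\nu=\sum_j\sigma_j$. Then $\nu\le\mu$ and $P(\nu)\ge c$.

Let $\|f\|=1$ and $N_j=N_{\sigma_j}(f)$. By H\"older's inequality,
\[
 B(\sigma_j,\sigma_k)\le2^{-j-k-1}c^{2/p}(N_jN_k)^{1/p'}\le2^{-j-k-2}c^{2/p}\big(N_j^{2/p'}+N_k^{2/p'}\big).
\]
Hence \eqref{eq:TT2} gives
\[
 N_\nu(f)^2\le c^{2/p}\sum_{j\ge1}(1-2^{-j-1})N_j^{2/p'}<c^{2/p}N_\nu(f)^{2/p'}.
\]
So $N_\nu(f)<c\le P(\nu)$ for every normalized $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
The two-sided bound is part of Lemma \ref{lem:bound}. Assume the tail condition, and choose $R$ with $P^\dd(\mu|_{\{|t|>R\}})\le P^\dd(\mu)/2$. Since $\Delta$ has norm $4$ on $l^\infty$, we have
\[
 \|e^{it\Delta}f\|_p^p\le(e^{4R}\|f\|_\infty)^{p-2}\quad\text{for }|t|\le R,\ \|f\|=1.
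\]
So a maximizing sequence satisfies $\liminf\|f_n\|_\infty>0$. After shifts, a subsequence has a weak limit $f\ne0$, and $e^{it\Delta}f_n(x)\to e^{it\Delta}f(x)$ for all $t$ and $x$. The argument of Lemma \ref{lem:strong} now gives strong convergence.

If the tail condition fails, then $\inf_RP^\dd(\mu|_{\{|t|>R\}})>0$. The construction in the proof of Theorem \ref{thm:main}(iv) uses only the estimates of Appendix \ref{app:estimates}, and it applies unchanged with $\tau=\infty$.
\end{proof}

\section{Decay and smooth dispersion profiles}\label{sec:profiles}

In this section $p=4$ and $\alpha=1/2$.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $f\ne0$. Pairing \eqref{eq:GT} with $f$ shows that $\omega>0$. Regard $L^2(\R)$ as a real Hilbert space. Then $Q_\mu$ is a bounded cubic polynomial map, and it commutes with shifts and boosts. Its derivative $L$ at $f$ satisfies, by H\"older's inequality,
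\[
 \|Lg\|\lesssim\Big(\iint|T_tf|^{8/3}|T_tg|^{4/3}\,dx\,\mu(dt)\Big)^{3/4}.
\]
If $g_n\wto0$, then $|T_tg_n|^{4/3}$ is bounded in $L^3(\mu\otimes dx)$ and tends to zero in $L^1$ on bounded sets, by Lemma \ref{lem:RAGE}(i). So it tends to zero weakly in $L^3$, and $Lg_n\to0$. Thus $L$ is compact.

Let $\Pi$ be the projection onto the complex span of finitely many Hermite functions $e_j$, chosen so that $\|(1-\Pi)L\|<\omega$. The map
\[
 \Psi(g)=g-\omega^{-1}(1-\Pi)Q_\mu(g)
\]
has an invertible derivative at $f$, and hence a real analytic local inverse. Every solution $g$ of \eqref{eq:GT} satisfies $\Psi(g)=\Pi g$. Let $U_s$ be $G_{s,0}$ or $G_{0,s}$. Then $U_sf$ is a solution close to $f$ for small $s$, so
\[
 U_sf=\Psi^{-1}(\Pi U_sf)=\Psi^{-1}\Big(\sum_j\la U_{-s}e_j,f\ra\,e_j\Big).
\]
The maps $s\mapsto U_{-s}e_j$ are real analytic. Therefore so is $s\mapsto U_sf$ near $0$, which means that
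\[
 \|x^nf\|+\|x^n\widehat f\|\le C^{n+1}n!\quad\text{for all }n.
\]
Hence $f$ is a Schwartz function, and $e^{c|x|}f,\ e^{c|x|}\widehat f\in L^2$ for some $c>0$. The pointwise bounds follow from $|f(x)|^2\le2\|f'\|\,\|\id_{\{|y|\ge|x|\}}f\|$ and the same inequality for $\widehat f$.
\end{proof}

\begin{lem}\label{lem:model}
The supremum $\Lambda=P(\mu_0)$ is attained by a Schwartz function. If, near a point $\tau\in\R$, the measure $\mu$ has density $(c+o(1))(\pm(t-\tau))_+^{-1/2}+O(1)$ with $c\ge0$, then $P_\tau(\mu)=c\Lambda$.
\end{lem}

\begin{proof}
We have $[\mu_0]=2$, and $N_{\mu_0}$ is invariant under the dilations $\delta_r$ of \eqref{eq:dil}. Let $(f_n)$ be a maximizing sequence. By \eqref{eq:refined}, there are $\lambda_n>0$ and $c_0>0$ with $\lambda_n\,\mu_0\{h_{f_n}>\lambda_n\}\ge c_0$. Replacing $f_n$ by $\delta_rf_n$ with $r=\lambda_n^{-2}$, we may assume that $E_n=\{h_{f_n}>1\}$ satisfies $\mu_0(E_n)\ge c_0$.

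For every bounded Borel set $E\subset E_n$, Lemma \ref{lem:bound} gives
\[
 |E|\le N_{\id_Edt}(f_n)\lesssim[\id_E\,dt]\le|E|^{1/2}.
\]
So $|E_n|\lesssim1$, and $\mu_0(E_n\cap(R,\infty))\lesssim R^{-1/2}$. Hence $\mu_0(E_n\cap[0,R])\ge c_0/2$ for some fixed $R$. By Proposition \ref{prop:measure} the sequence is not vanishing, and Lemma \ref{lem:strong} provides a maximizer. It solves \eqref{eq:GT}, so Theorem \ref{thm:decay} applies to it.

By dilation, $P(\mu_0|_{(0,r)})$ does not depend on $r$. Letting $r\to\infty$ shows that it equals $\Lambda$. By \eqref{eq:dil}, $P$ is invariant under translations and reflections of the measure. A bounded density on an interval of length $r$ contributes $O(r^{1/2})$. The second claim now follows from monotonicity and subadditivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
If $d_0(s_1)=d_0'(s_1)=0$, then $|D(s)-D(s_1)|\lesssim|s-s_1|^3$, and so $[\mu]=\infty$.

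Suppose that all zeros are simple, so that there are finitely many in a period. Near a zero $s_j$ choose a smooth coordinate $z$ with $D=D(s_j)\pm z^2$. Then $\frac{ds}{dz}(0)=\sqrt{2/|d_0'(s_j)|}$. A neighborhood of $s_j$ contributes to $\mu$ a density which, at the point $D(s_j)\pm t$ with small $t>0$, equals
\[
 \frac1{2\pi}\,\frac{\frac{ds}{dz}(\sqrt t)+\frac{ds}{dz}(-\sqrt t)}{2\sqrt t}
 =\frac{1+O(t)}{\pi\sqrt{2|d_0'(s_j)|}\,\sqrt t}.
\]
The rest of the period contributes a bounded density. Hence $[\mu]<\infty$. If the values $D(s_j)$ are distinct, Lemma \ref{lem:model} gives $P_*(\mu)=c\Lambda$.

After a translation and a reflection, $D(s_0)=0$ and $s_0$ is a local minimum. Near $0$ the density of $\mu$ is then
\[
 \psi(t)=c\,t_+^{-1/2}(1+O(t))+\psi_1(t),
\]
where $\psi_1\ge0$ is bounded. If $s_0$ is not a global minimum, $D$ also vanishes at a regular point, and $\psi_1$ is bounded below by a positive constant near $0$. Thus the function $(\psi(t)-ct_+^{-1/2})/|t|$ has an integrable negative part. Its integral is $m$, and it is infinite if $s_0$ is not a global minimum.

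Let $g$ be the maximizer from Lemma \ref{lem:model}. By \eqref{eq:inv}, the function $|t|h_g(t)$ is bounded and tends to $\frac12\|\check g\|_4^4>0$ as $|t|\to\infty$. By \eqref{eq:dil},
\[
 r^{1/2}\big(N_\mu(\delta_rg)-c\Lambda\big)=\int\frac{\psi(t)-ct_+^{-1/2}}{|t|}\;|rt|\,h_g(rt)\,dt.
\]
By Fatou's lemma, the lower limit as $r\to\infty$ is at least $\frac12\|\check g\|_4^4\,m$. If $m>0$, we conclude that $P(\mu)>c\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sine}]
The value of $P_*(\mu)$ follows from Lemma \ref{lem:model}. Let $\mu_1$ be the measure corresponding to $w=1$. By Lemmas \ref{lem:arcsine} and \ref{lem:model}, $P(\mu_1)=\Lambda/\sqrt{b-a}$, and this value is attained by some $g$. This proves (i).

Recall that $h_f>0$ for $f\ne0$. In case (ii) we therefore have $N_\mu(g)>w_*N_{\mu_1}(g)=P_*(\mu)$. In case (iii), every normalized $f$ satisfies
\[
 N_\mu(f)<w_*N_{\mu_1}(f)\le P_*(\mu)\le P(\mu).
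\]

For (iv), note that $Q_\mu$ is the gradient of $N_\mu/4$. So the unitary operator of Lemma \ref{lem:arcsine} maps a non-zero solution for $\mu$ to a non-zero solution $g$ for $\widetilde\mu=W\mu_0$. Here $W$ is bounded, continuous, monotone, and not constant. By Theorem \ref{thm:decay}, $g$ is a Schwartz function, so $r\mapsto\delta_rg$ is a $C^1$ curve on a sphere in $L^2$. As $g$ is a critical point on this sphere,
\begin{equation}\label{eq:crit}
 N_{\widetilde\mu}(\delta_rg)-N_{\widetilde\mu}(g)=o(r-1)\quad\text{as }r\to1.
\end{equation}
On the other hand, by \eqref{eq:dil} the left side equals
\[
 \int_0^\infty\big(W(t/r)-W(t)\big)\,t^{1/2}h_g(t)\,\frac{dt}t,
\]
and the integrand does not change sign. Choose $0<t_1<t_2$ with $W(t_1)\ne W(t_2)$, and let $c_0>0$ be the minimum of $t^{1/2}h_g(t)$ on $[t_1,t_2]$. For $r>1$ the modulus of the integral is at least
\[
 c_0\Big|\int_{t_1/r}^{t_1}W\,\frac{dt}t-\int_{t_2/r}^{t_2}W\,\frac{dt}t\Big|
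 =c_0\big(|W(t_1)-W(t_2)|+o(1)\big)\log r .
\]
This contradicts \eqref{eq:crit}.
\end{proof}

\appendix

\section{Strong convergence}

The first lemma is a variant of the RAGE theorem of scattering theory.

\begin{lem}\label{lem:RAGE}
Let $\sigma$ be a finite measure without atoms, and let $(f_n)$ be bounded in $L^2(\R)$.
\begin{enumerate}
\item[(i)] If $f_n\wto0$, then $\int\|\id_JT_tf_n\|^2\,\sigma(dt)\to0$ for every bounded interval $J$.
\item[(ii)] If $(f_n)$ is vanishing, then $\int\sup_{j\in\Z}\|\id_{[j,j+1)}T_tf_n\|^2\,\sigma(dt)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi_{t,J}=T_{-t}\id_JT_t$. For $s\ne t$ the operator $\Pi_{s,J}\Pi_{t,J}$ is Hilbert--Schmidt, because $T_{s-t}$ has a bounded kernel. In case (i) put $J_n(t)=J$. In case (ii) put $J_n(t)=[j_n(t),j_n(t)+1)$, where $j_n(t)$ is a Borel choice of a maximizing index. In both cases the square of the integral in question is at most
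\[
 \|f_n\|^2\Big\|\int\Pi_{t,J_n(t)}f_n\,\sigma(dt)\Big\|^2
 \le\|f_n\|^2\iint\big|\la f_n,\Pi_{s,J_n(s)}\Pi_{t,J_n(t)}f_n\ra\big|\,\sigma(ds)\,\sigma(dt).
\]
The diagonal is a null set. By dominated convergence it is enough to show that the integrand tends to zero for fixed $s\ne t$. In case (i) this follows from compactness. In case (ii) choose $y_n,v_n$ with
\[
 y_n+2v_ns=-j_n(s),\qquad y_n+2v_nt=-j_n(t),
\]
and put $g_n=G_{y_n,v_n}f_n$. By \eqref{eq:Gal} the integrand equals $|\la g_n,\Pi_{s,[0,1)}\Pi_{t,[0,1)}g_n\ra|$. This tends to zero since $g_n\wto0$.
\end{proof}

The next lemma is Lieb's missing mass argument \cite{Lieb}.

\begin{lem}\label{lem:strong}
Let $0<[\mu]<\infty$. A maximizing sequence that is not vanishing has a subsequence which, after shifts and boosts, converges in $L^2(\R)$ to a maximizer.
\end{lem}

\begin{proof}
After shifting, boosting, and passing to a subsequence, $f_n\wto f\ne0$. By Lemma \ref{lem:RAGE}(i) we may assume that $T_tf_n(x)\to T_tf(x)$ almost everywhere with respect to $\mu\otimes dx$. The Brezis--Lieb lemma \cite{BL} gives
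\[
 N_\mu(f_n)=N_\mu(f)+N_\mu(f_n-f)+o(1).
\]
Since $\|f_n-f\|^2\to1-\|f\|^2$ and $0<P(\mu)<\infty$, we obtain $1\le\|f\|^p+(1-\|f\|^2)^{p/2}$. As $p>2$, this forces $\|f\|=1$. Hence $f_n\to f$ strongly and $N_\mu(f)=P(\mu)$.
\end{proof}

\section{Space-time estimates}\label{app:estimates}

We treat both cases together. On the line put $\ell(t)=|t|^\alpha$. On the lattice put $\ell(t)=(1+|t|)^{(p-2)/6}$, and read $e^{it\Delta}$, $P^\dd$, $[\,\cdot\,]_\dd$ for $T_t$, $P$, $[\,\cdot\,]$. In either case $[\mu]=\sup_I\mu(I)/\ell(|I|)$, and
\begin{equation}\label{eq:disp}
 \|T_tg\|_p\le C_0\,\ell(t)^{-2/p}\|g\|_{p'}.
\end{equation}
This follows by interpolating unitarity with the kernel bound, which is $(4\pi|t|)^{-1/2}$ on the line and $C(1+|t|)^{-1/3}$ on the lattice \cite{SK}. A dyadic decomposition shows that
\begin{equation}\label{eq:tail}
 \int\ell(1+|s|)^{-2}\,\mu(ds)\lesssim[\mu].
\end{equation}
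The next lemma is a form of the usual $TT^*$ argument.

\begin{lem}\label{lem:TT}
Let $\|f\|\le1$, and put
\[
 B(\sigma,\sigma'):=C_0\iint\ell(t-s)^{-2/p}\,h_f(t)^{1/p'}h_f(s)^{1/p'}\,\sigma(dt)\,\sigma'(ds).
\]
If $\sigma=\sum_j\sigma_j$ is locally finite, then
\begin{align}
 N_\sigma(f)^2&\le B(\sigma,\sigma),\label{eq:TT1}\\
 N_\sigma(f)^2&\le\sum_jP(\sigma_j)^{2/p}N_{\sigma_j}(f)^{2/p'}+\sum_{j\ne k}B(\sigma_j,\sigma_k).\label{eq:TT2}
\end{align}
\end{lem}

\begin{proof}
By monotone convergence we may assume that the sum is finite and that $\sigma$ has compact support. For $R>0$ let $F(t)=\min(|T_tf|,R)^{p-2}T_tf$. This is a continuous $L^2$-valued function with $\|F(t)\|_{p'}\le h_f(t)^{1/p'}$. Put $\Phi_j=\int T_{-t}F(t)\,\sigma_j(dt)$.

By \eqref{eq:disp}, $|\la\Phi_j,\Phi_k\ra|\le B(\sigma_j,\sigma_k)$. By duality and H\"older's inequality, $\|\Phi_j\|\le P(\sigma_j)^{1/p}N_{\sigma_j}(f)^{1/p'}$. Moreover, $\la f,\sum_j\Phi_j\ra$ increases to $N_\sigma(f)$ as $R\to\infty$, and it is at most $\|\sum_j\Phi_j\|$. Expanding the square of this norm gives both claims.
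\end{proof}

\begin{lem}\label{lem:bound}
One has $[\mu]\lesssim P(\mu)\lesssim[\mu]$. If $[\mu]<\infty$ and $\|f\|=1$, then
\begin{equation}\label{eq:refined}
 N_\mu(f)\lesssim[\mu]^{2/p}\Big(\sup_{\lambda>0}\lambda\,\mu\{h_f>\lambda\}\Big)^{1-2/p}.
\end{equation}
The implicit constants depend only on $p$.
\end{lem}

\begin{proof}
Let $[\mu]<\infty$. Since $\mu\{s:\ell(t-s)<r\}\le2[\mu]r$, every Borel set $E$ satisfies
\[
 \int_E\ell(t-s)^{-2/p}\mu(ds)\le\int_0^\infty\min\big(\mu(E),2[\mu]u^{-p/2}\big)\,du\lesssim[\mu]^{2/p}\mu(E)^{1-2/p}.
\]
Assume first that $N=N_\mu(f)$ is finite, and let $Y$ be the supremum in \eqref{eq:refined}. The sets $E_k=\{2^k<h_f\le2^{k+1}\}$ have $\mu(E_k)\le2^{-k}Y$. By \eqref{eq:TT1} and symmetry,
\begin{align*}
 N^2&\lesssim[\mu]^{2/p}\sum_{j\ge k}2^{(j+k)/p'}\mu(E_j)\,(2^{-k}Y)^{1-2/p}\\
 &=[\mu]^{2/p}Y^{1-2/p}\sum_{j\ge k}2^j\mu(E_j)\,2^{-(j-k)/p}
 \lesssim[\mu]^{2/p}Y^{1-2/p}N.
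\end{align*}
This is \eqref{eq:refined}. As $Y\le N$, it implies $N\lesssim[\mu]$. The finiteness assumption holds for Schwartz functions and compactly supported $\mu$. Monotone convergence and Fatou's lemma then give $N\lesssim[\mu]$ in general.

For the lower bound we need, for each interval $I$, a normalized $f$ with $h_f\gtrsim1/\ell(|I|)$ on $I$. By translation in $t$ we may assume that $I$ is centered at $0$. On the line take $f=\delta_{1/|I|}g$ with a fixed normalized Gaussian $g$, and use \eqref{eq:dil}. On the lattice let $L=(1+|I|)^{1/3}$ and
\[
 f(x)=\sqrt{L/4\pi}\int_{-1/L}^{1/L}e^{i(k+\pi/2)x}\,dk.
\]
Then $|e^{it\Delta}f(x)|=\sqrt{L/4\pi}\,\big|\int_{-1/L}^{1/L}e^{i(kx-2t\sin k)}dk\big|$. For $t\in I$ and $|x-2t|\le L$, the phase has modulus at most $7/6<\pi/2$. Hence $h_f(t)\gtrsim L^{1-p/2}=1/\ell(|I|)$.
\end{proof}

\section{Shifts, boosts, dilations, and inversion}

Galilei covariance says that $T_tG_{y,v}$ equals $G_{y+2vt,v}T_t$ up to a constant phase. Therefore
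\begin{equation}\label{eq:Gal}
 h_{G_{y,v}f}=h_f,\qquad G_{y,v}^{-1}\,T_{-t}\id_JT_t\,G_{y,v}=T_{-t}\id_{J-y-2vt}T_t.
\end{equation}
For $r>0$ define the unitary dilation $\delta_rf(x)=r^{1/4}f(r^{1/2}x)$. Then
\begin{equation}\label{eq:dil}
 h_{\delta_rf}(t)=r^\alpha h_f(rt),\qquad h_{T_sf}(t)=h_f(t+s),\qquad h_{\overline f}(t)=h_f(-t).
\end{equation}

The following two identities appear, in equivalent form, in \cite[Appendix B]{HL}. Let $\check f$ be the unitary inverse Fourier transform of $f$, and let $t\ne0$. The explicit kernel of $T_t$ gives $|T_tf(x)|=|2t|^{-1/2}|T_{-1/(4t)}\check f(-x/(2t))|$, and hence
\begin{equation}\label{eq:inv}
 \|T_tf\|_4^4=\frac1{2|t|}\,\|T_{-1/(4t)}\check f\|_4^4.
\end{equation}
For $\phi\in L^1\cap L^\infty$, the same formula and Plancherel's theorem give the absolutely convergent representation
\begin{equation}\label{eq:L4}
 \|T_t\phi\|_4^4=\frac1{4\pi|t|}\iiint e^{\frac{iab}{2t}}\,\phi(x)\,\overline{\phi(x+a)}\,\overline{\phi(x+b)}\,\phi(x+a+b)\,dx\,da\,db.
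\end{equation}

The inversion \eqref{eq:inv} reveals the dilation symmetry of the sinusoidal profile.

\begin{lem}\label{lem:arcsine}
Let $p=4$, let $\mu$ be as in Theorem \ref{thm:sine}, and put $L=b-a$. Define $W$ on $(0,\infty)$ by
\[
 W\Big(\frac{t-a}{4L(b-t)}\Big)=\frac{w(t)}{\sqrt L},\qquad a<t<b.
\]
Then the unitary operator $\mathcal Uf=T_{1/(4L)}\big((T_bf)^\vee\big)$ satisfies $N_\mu(f)=N_{W\mu_0}(\mathcal Uf)$.
\end{lem}

\begin{proof}
Substitute $\tau=1/(4(b-t))$ and $s=\tau-1/(4L)$, so that $s=(t-a)/(4L(b-t))$ increases from $0$ to $\infty$. Then $dt=ds/(4\tau^2)$ and $(t-a)(b-t)=Ls/(4\tau^2)$. By \eqref{eq:dil} and \eqref{eq:inv}, $h_f(t)=2\tau\,h_{\mathcal Uf}(s)$. Therefore
\[
 \frac{h_f(t)\,dt}{\sqrt{(t-a)(b-t)}}=\frac{h_{\mathcal Uf}(s)\,ds}{\sqrt{Ls}}.
\]
Multiply by $w(t)$ and integrate.
\end{proof}

\end{document}
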